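\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mathrsfs,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cE}{\mathscr E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Natural boundaries for pattern avoiding permutations]{Natural boundaries and differential independence for pattern avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

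\begin{document}

\begin{abstract}
We prove that the generating function of $\Av(4231,4321)$ is not D-finite. This was the last class defined by two patterns of length four for which the question was open. The function is meromorphic on a two-sheeted cover of $\CC\setminus[1/4,\infty)$, and every boundary point of the cover is singular. The generating functions of $\Av(4123,4312)$ and $\Av(4123,4231,4312)$ have the same natural boundary. These two functions, that of $\Av(4123,4231)$, and all their derivatives are algebraically independent over $\CC(z)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\Av(B)$ for the class of permutations that contain no pattern from $B$. We count by length, including the empty permutation, and consider four ordinary generating functions:
\[
\begin{array}{ll}
D^{(2)}(z)\ \text{ for }\Av(4123,4312),\qquad& D^{(3)}(z)\ \text{ for }\Av(4123,4231,4312),\\[2pt]
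L(z)\ \text{ for }\Av(4123,4231),& E(z)\ \text{ for }\cE=\Av(4231,4321).
\end{array}
\]
The coefficients of $E(z)=\sum_ne_nz^n$, which also count $\Av(1234,1324)$, begin
\[
(e_n)_{n\ge0}=1,1,2,6,22,90,396,1837,8864,44074,\ldots.
\]

Albert, Homberger, Pantone, Shar and Vatter~\cite{AHPSV} conjectured that none of the four series satisfies an algebraic differential equation. Up to symmetry there are $56$ classes with two basis patterns of length four. After the work of Miner and Pantone~\cite{MP}, the three above were the only ones not enumerated.

Bousquet-M\'elou, Bouvel and Pantone~\cite{BMBP} announced an exact solution for $D^{(3)}$. Zinn-Justin~\cite{ZJ} solved $q$-difference equations for $D^{(2)}$ and $D^{(3)}$, and showed that both have infinitely many singularities and so are not D-finite. Waite~\cite{Waite} proved that $L$ is not D-finite. Wang and Zhong~\cite{WZ} proved that each of $D^{(2)}$, $D^{(3)}$ and $L$ is differentially transcendental; they credit the case of $L$ to Nistal. These papers leave $E$ open: see \cite[Question 6.1]{Waite} and the discussion after \cite[Theorem 1]{WZ}.

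The difficulty with $\cE$ is that the kernel method leaves a $q$-difference equation in two variables, for which we have no closed solution. We use the equation only to continue $E$ meromorphically and to control its arithmetic. An argument of P\'olya--Carlson type then shows that $E$ either lies in a specific quadratic extension of $\QQ(t)$, with $t$ as below, or has a natural boundary. The first alternative is excluded modulo $2$, where only the involutions in $\cE$ contribute.

To state the results we use the variables of \cite{ZJ}:
\[
z=\frac t{(1+t)^2},\qquad \Delta(t)=1-2t-5t^2-2t^3+t^4,\qquad \delta=\sqrt{\Delta(t)}.
\]
The map $t\mapsto z$ takes the unit disc conformally onto $\CC\setminus[1/4,\infty)$. The only zero of $\Delta$ in the disc is $t_c=0.2819\ldots$, where $z=3-2\sqrt2$. Let $\cS$ be the part of the curve $\delta^2=\Delta(t)$ over $|t|<1$. Let $O_\pm$ be the points $t=0$, $\delta=\pm1$. We regard a convergent series in $z$ as a germ at $O_+$. We say that $\partial\cS$ is a \emph{natural boundary} for a meromorphic function on $\cS$ if the function extends meromorphically to no neighbourhood of any point of the curve with $|t|=1$.

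\begin{theorem}\label{thm:E}
The series $E$ extends to a meromorphic function on $\cS$ with natural boundary $\partial\cS$. In particular, $E$ is not D-finite and $(e_n)$ is not P-recursive. Nor does $E$ satisfy a first-order algebraic differential equation.
\end{theorem}

Functions are \emph{differentially independent} over a field if they and all their derivatives are algebraically independent over it. Let $\cM$ be the field of functions of $t$ that are meromorphic in the strip $|\Re t|<1/3$. It contains every function of $z$ that is meromorphic on $\CC$.

\begin{theorem}\label{thm:D}
Both $D^{(2)}$ and $D^{(3)}$ have natural boundary $\partial\cS$, and they are differentially independent over $\cM$. The three series $D^{(2)}$, $D^{(3)}$ and $L$ are differentially independent over $\CC(z)$.
\end{theorem}

Theorem~\ref{thm:D} strengthens the statements on singularities and D-finiteness in \cite[Theorems 1.1 and 1.2]{ZJ}, as well as \cite[Theorem 1]{WZ}. Theorem~\ref{thm:E} falls short of the full conjecture of \cite{AHPSV}: we do not exclude nonlinear equations of order two or more for $E$. We also do not determine the asymptotics of $e_n$.

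In \S\ref{sec:method} we derive the functional equation for $\cE$ and find its kernels. Theorem~\ref{thm:E} is proved in \S\ref{sec:E}, and Theorem~\ref{thm:D} in \S\ref{sec:D}.

\section{The functional equation}\label{sec:method}

\subsection{The succession rule}
As in \cite{ZJ}, we build permutations by inserting a new maximum and keep track of a suffix in the container class of \cite{AHPSV}. Here that class is $\Av(231,321)$. Its members are the direct sums of blocks $j\,1\,2\cdots(j-1)$ with $j\ge1$.

For $\pi\in\cE$, let $\sigma$ be the longest suffix of $\pi$ that avoids $231$ and $321$. If $\pi$ is not increasing, then $\sigma$ contains the last descent of $\pi$, so it has a block of size at least two. Let the last such block have size $c+1$. Let $m$ be the number of entries after this block, and let $a$ be the number of entries of $\sigma$ up to and including the first entry of the block. The \emph{state} of $\pi$ is $(a,c,m)$, and $|\sigma|=a+c+m$. The increasing permutation of length $m\ge0$ has state $(0,0,m)$.

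\begin{proposition}\label{prop:rule}
Let $\pi$ have state $(a,c,m)$. Inserting a new maximum with $h$ entries to its right gives a member of $\cE$ exactly when $h\le a+c+m$. The new state is
\[
\begin{array}{lll}
\textup{(i)}&(a,\,c,\,m+1)&\text{if }h=0,\\
\textup{(ii)}&(a+c+m+1-h,\,h,\,0)&\text{if }1\le h\le m,\\
\textup{(iii)}&(c+m+1-h,\,h,\,0)&\text{if }m<h\le c+m,\\
\textup{(iv)}&(h-c-m,\,c,\,m)&\text{if }c+m<h\le a+c+m.
\end{array}
\]
\end{proposition}
\begin{proof}
Both forbidden patterns begin with their maximum. So the insertion is allowed exactly when the $h$ entries on the right avoid $231$ and $321$. The new suffix cannot reach further left than $\sigma$, as one sees by deleting the new maximum.

In (i) and (ii), the new maximum and the $h$ singleton blocks after it form a block, and all of $\sigma$ is kept. In (iii), the first entry of the distinguished block, the new maximum and the entry after it form $231$. The new suffix therefore consists of the last $c+m$ old entries, which increase, together with the new maximum. In (iv), the new maximum precedes a descent and forms $321$ with it. The new suffix then consists of the last $h$ entries.
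\end{proof}

\subsection{The kernels}
Let $G(x,y,p)$ be the sum of $z^{|\pi|}x^ay^cp^m$ over those $\pi\in\cE$ that are not increasing. Let $F(x,y)$ be the part of this sum coming from permutations whose maximum was inserted by rule (ii) or (iii). Put
\[
Y(y)=\frac{1-zy}{1-z-zy},\qquad k(x,y)=(1-zy)(x-1)-zx=(1-z-zy)\bigl(x-Y(y)\bigr).
\]
For a constant $\kappa$, define
\begin{equation}\label{eq:GammaJ}
\Gamma(x,y)=\frac{(x-1)\bigl(F(x,x)-F(Y(y),x)\bigr)}{k(x,y)},\qquad
J(y)=\frac{\kappa+F(Y(y),y)}{1-zy}.
\end{equation}
Note that $\Gamma$ is a divided difference, so it has no pole along $x=Y(y)$.

\begin{proposition}\label{prop:fe}
With $\kappa=1$ we have $E=J(1)$ and
\begin{equation}\label{eq:main}
F(x,y)=zxy\,\frac{\Gamma(x,x)+J(x)-\Gamma(x,y)-J(y)}{x-y}.
\end{equation}
\end{proposition}
\begin{proof}
Rules (i) and (iv) give
\[
G=F+zpG+\frac{zx}{x-1}\bigl(G-G(1,y,p)\bigr),
\]
that is, $k(x,p)G=(x-1)F-zxG(1,y,p)$. The $z$-adic substitution $x=Y(p)$ yields $G(1,y,p)=F(Y(p),y)/(1-zp)$. It follows that
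\[
\Gamma(x,p)=G(x,x,p)-G(1,x,p),\qquad J(y)=\frac1{1-zy}+G(1,y,y).
\]
In particular $J(1)=E$. A parent of state $(a,c,m)$ contributes to $F$, through rules (ii) and (iii), its weight $z^{|\pi|}$ times
\[
zxy\,\frac{x^{a+c}(x^m-y^m)+y^m(x^c-y^c)}{x-y}.
\]
Summing over all parents, the increasing ones included, gives \eqref{eq:main}.
\end{proof}

From now on a \emph{solution} is any pair $(\kappa,F)$, with $F$ holomorphic, that satisfies \eqref{eq:GammaJ} and \eqref{eq:main}. These conditions are linear in the pair. Write
\[
\alpha(x)=F(x,x),\qquad \beta(x)=F(Y(x),x),\qquad K(x)=zx^2-x+1=-k(x,x).
\]

\begin{proposition}\label{prop:diagonals}
Every solution satisfies
\begin{equation}\label{eq:diag}
H_\alpha\alpha=N_\alpha,\qquad H_\beta\beta=N_\beta,
\end{equation}
where, with $Y=Y(x)$,
\begin{align*}
H_\alpha&=\bigl(1-(1-z)x\bigr)\bigl(2zx^2-(1+z)x+1\bigr),\qquad H_\beta=zx^2-(1-z)x+1,\\
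N_\alpha&=zx^2\bigl(K^2J'(x)+(x-1)KY'\,\partial_1F(Y,x)-z(x-1)^2\beta\bigr),\\
N_\beta&=zx\bigl((1-zx)\bigl(\Gamma(Y,Y)+J(Y)-\Gamma(Y,x)\bigr)-\kappa\bigr).
\end{align*}
\end{proposition}
\begin{proof}
Letting $y\to x$ in \eqref{eq:main} gives $\alpha=zx^2\bigl(\partial_2\Gamma(x,x)+J'(x)\bigr)$, and
\[
\partial_2\Gamma(x,x)=\frac{z(x-1)^2(\alpha-\beta)}{K^2}+\frac{(x-1)Y'\,\partial_1F(Y,x)}K.
\]
Since $H_\alpha=K^2-z^2x^2(x-1)^2$, this is the first equation. For the second, evaluate \eqref{eq:main} at $(Y(x),x)$ and multiply by $K=(1-z-zx)(Y-x)$. Then use $(1-zx)J(x)=\kappa+\beta$ and $H_\beta=K+zx$.
\end{proof}

Observe that $N_\alpha(x)$ involves $F$ only near $(Y,x)$. Likewise $N_\beta(x)$ involves $F$ only near $(Y,Y)$ and $(Y(Y),Y)$, because $\Gamma(Y,x)=(Y-1)\partial_1F(Y,Y)/(1-z-zx)$.

The map $Y$ is the one in \cite[\S2.2]{ZJ}. In the coordinate $w$ defined by
\[
x=x(w)=\frac{(1+t)(1-w)}{1-tw}
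\]
it becomes $w\mapsto t^2w$, and the point $x=1$ becomes $w=t$. With $b=(1+t)(1-3t+t^2)$, direct substitution gives
\begin{equation}\label{eq:table}
\begin{gathered}
1-zx=\frac{1-t^2w}{(1+t)(1-tw)},\qquad 1-z-zx=\frac{1-t^3w}{(1+t)^2(1-tw)},\\
K=\frac{(1-t)^2w}{(1-tw)^2},\qquad x(w_1)-x(w_2)=\frac{(1-t^2)(w_2-w_1)}{(1-tw_1)(1-tw_2)},\\
H_\alpha=\frac{(w-t^2)(t^2+bw+tw^2)}{(1+t)^2(1-tw)^3},\qquad H_\beta=\frac{t+bw+t^2w^2}{(1+t)(1-tw)^2}.
\end{gathered}
\end{equation}
Let
\[
v=\frac{b-(1-t)\delta}{2t},\qquad\text{so that}\qquad tv^2-bv+t^2=0.
\]
At $O_+$ we have $v\in t^2+t^3\ZZ[[t]]$, and hence $\delta\in\ZZ[[t]]$. The zeros of $H_\alpha$ are $w=t^2,-v,-t/v$. Those of $H_\beta$ are $w=-v/t,-1/v$.

\section{The class $\Av(4231,4321)$}\label{sec:E}

\subsection{Continuation by the $q$-difference equation}
Points $(x,y)$ will be named by their coordinates $(w_1,w_2)$. Fix $r\in(t_c,1)$, and let $\cS_r$ be the part of $\cS$ over $|t|<r$. It is connected. Let $\cO_r$ be the ring of series in $\ZZ((t))$ that converge for $0<|t|<r$. The elements of $\cO_r[v]=\cO_r+\cO_rv$ are meromorphic on $\cS_r$. Denote the field of fractions of this ring by $\FF_r$. Our aim is to show that $E\in\FF_r$.

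\begin{lemma}\label{lem:closed}
The rings $\cO_r$ and $\cO_r[v]$ are closed under pointwise limits of sequences that are locally bounded away from $t=0$.
\end{lemma}
\begin{proof}
By Montel's theorem the convergence is locally uniform. For $\cO_r$, the Laurent coefficients therefore converge, so those of the limit are integers. The limit is holomorphic in a punctured disc, so its coefficient of $t^{-n}$ tends to zero and is eventually zero.

For $A+Bv$, recover $B$ by dividing the difference of the two branches by that of $v$. Local boundedness at $t_c$ follows from the maximum principle. The first case now applies to $B$, and then to $A$.
\end{proof}

Choose an integer $\nu\ge3$ with $6r^{\nu-2}+r^{2\nu-1}<1/2$, and set
\[
w_1=t^{\nu+1}u_1,\qquad w_2=t^\nu u_2.
\]
Let $\cW$ be the algebra of absolutely convergent Laurent series on the torus $|u_1|=|u_2|=1$, with the $\ell^1$ norm. Let $\cW^+$ be the subalgebra of power series. Call a Laurent series in $u_1,u_2$ \emph{admissible} if its coefficients lie in $\cO_r$ and its norm is at most $C|t|^{-C}$ for $0<|t|<r$, for some $C$. By Lemma~\ref{lem:closed}, admissible series form a ring.

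For fixed $t$, a \emph{local solution} is a pair $(\kappa,F)\in\CC\times\cW^+$ that satisfies \eqref{eq:main} near the origin.

\begin{lemma}\label{lem:finite}
There are admissible power series $\Phi_0,\ldots,\Phi_N$, and countably many linear forms in $\xi=(\xi_0,\ldots,\xi_N)$ with coefficients in $\cO_r$, with the following property. For each $t$ with $0<|t|<r$, the map $\xi\mapsto(\xi_0,\sum_j\xi_j\Phi_j)$ is a bijection from the common zeros of these forms onto the local solutions.
\end{lemma}
\begin{proof}
Take a local solution. On the right of \eqref{eq:main}, replace $\alpha(x)$ by $N_\alpha(x)/H_\alpha(x)$ and $\beta(y)$ by $N_\beta(y)/H_\beta(y)$. The resulting expression is linear in $\kappa$ and in the values of $F$ and its first derivatives at
\[
(t^2w_2,w_1),\quad(t^2w_1,w_1),\quad(t^2w_2,t^2w_2),\quad(t^4w_2,t^2w_2).
\]
In the coordinates $u$ these points are
\begin{equation}\label{eq:points}
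(tu_2,tu_1),\quad(t^2u_1,tu_1),\quad(tu_2,t^2u_2),\quad(t^3u_2,t^2u_2).
\end{equation}

By \eqref{eq:table}, each coefficient is a polynomial in $t,u_1,u_2$ with integer coefficients divided by a product of factors of the following kinds:
\begin{gather*}
t,\quad 1\pm t,\quad u_1,\quad u_2,\quad u_2-tu_1,\quad u_1-tu_2,\quad 1-t^jw_i\ \ (j\ge1),\\
1-w_1/t^2,\qquad 1+bw_1/t^2+w_1^2/t,\qquad 1+bw_2/t+tw_2^2.
\end{gather*}
Since $|b|\le6$, the choice of $\nu$ puts each of the last four kinds within distance $1/2$ of $1$ in $\cW$. Geometric series then show that every listed factor has an admissible reciprocal.

On the torus we thus have $F=\kappa c_0+TF$. Here $c_0$ is admissible, and $TF$ is a combination, with admissible coefficients, of $F$ and its first derivatives at the points \eqref{eq:points}. Each coordinate in \eqref{eq:points} carries a factor $t$. So $T$ maps a monomial of degree $d$ to a series of norm at most $C(d+1)|t|^{d-C}$.

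Let $\Pi$ be the projection of $\cW$ onto the monomials $u_1^iu_2^j$ with $i,j\ge0$ and $i+j\ge n$. For $n$ large enough, $\|\Pi T\Pi\|\le1/2$ for all $0<|t|<r$. Hence
\[
\Pi F=\sum_{j\ge0}(\Pi T\Pi)^j\,\Pi\bigl(\kappa c_0+T(F-\Pi F)\bigr).
\]
This expresses $F$ as $\sum_j\xi_j\Phi_j$, where $\xi_0=\kappa$ and $\xi_1,\ldots,\xi_N$ are the Taylor coefficients of $F$ of degree less than $n$. The $\Phi_j$ are admissible by Lemma~\ref{lem:closed}. Distinct vectors $\xi$ give distinct pairs.

Finally, substitute $(\xi_0,\sum_j\xi_j\Phi_j)$ in \eqref{eq:main}, clear denominators and extract Taylor coefficients. This gives the required linear forms.
\end{proof}

To single out the combinatorial solution and read off $E$, we use four quantities:
\[
Q_0=J|_{w=t},\qquad Q_1=N_\alpha|_{w=t^2},\qquad Q_2=N_\alpha|_{w=-v},\qquad Q_3=N_\beta|_{w=-v/t}.
\]
Put $(\omega_0,\omega_1,\omega_2,\omega_3)=(t,t^2,-v,-tv)$. Then $Q_i$ involves $F$ only near $(t^2\omega_i,\omega_i)$ and, when $i=3$, near $(\omega_3,\omega_3)$. These points need not lie in the bidisc used above, so we transport them towards the origin. Let
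\[
B_\rho=\{|w_1|<|t|\rho,\ |w_2|<\rho\}.
\]

\begin{lemma}\label{lem:transport}
There are linear forms $\ell_0(\xi),\ldots,\ell_3(\xi)$ with coefficients in $\FF_r$ such that the following holds for all but finitely many $t$ with $0<|t|<r$. If the local solution attached to $\xi$ is holomorphic in some $B_\rho$ that contains the points involved in $Q_i$, then $Q_i=\ell_i(\xi)$.
\end{lemma}
\begin{proof}
For $\omega\in\QQ(t,v)$, consider the formal linear combinations, over $\QQ(t,v)$, of $\kappa$ and of the Taylor coefficients of $F$ at a given point. Call this space $\mathcal A(\omega)$ for the point $(\omega,\omega)$, and $\mathcal B(\omega)$ for the point $(t^2\omega,\omega)$. There are two reduction steps.
\begin{itemize}
\item[(A)] Near $(\omega,\omega)$, the right side of \eqref{eq:main} is a divided difference built from $\alpha$ and from $F$ near $(t^2\omega,\omega)$. Substituting $\alpha=N_\alpha/H_\alpha$ rewrites each element of $\mathcal A(\omega)$ as an element of $\mathcal B(\omega)$.
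\item[(B)] Near $(t^2\omega,\omega)$, the right side of \eqref{eq:main} is built from $\beta(y)$ and from $F$ near $(t^2\omega,t^2\omega)$ and $(t^4\omega,t^2\omega)$. Substituting $\beta=N_\beta/H_\beta$ rewrites each element of $\mathcal B(\omega)$ as an element of $\mathcal A(t^2\omega)+\mathcal B(t^2\omega)$.
\end{itemize}

By \eqref{eq:table}, a denominator in these steps can vanish identically in only three ways: a point used is $0$, $t^{-1}$, $t^{-2}$ or $t^{-3}$; step (A) is applied at a zero of $H_\alpha$; or step (B) is applied at a zero of $H_\beta$. To reduce $Q_i$ we apply (B) at $t^{2j}\omega_i$ for $j\ge0$, and (A) at $t^{2j}\omega_i$ for $j\ge1$ and at $\omega_3$. Neither $v$ nor $v^2$ lies in $\QQ(t)$, so none of the three cases occurs.

Thus, for any $M$, we can rewrite $Q_i$ as an element of $\mathcal B(t^{2M}\omega_i)$. The rewriting is valid for every solution holomorphic in $B_\rho$, outside a finite set of $t$ that does not depend on the solution. Indeed $B_\rho$ contains all the intermediate points.

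The function $tv$ is bounded on $\cS_r$. For large $M$, the point $(t^{2M+2}\omega_i,t^{2M}\omega_i)$ therefore has $|u_1|,|u_2|\le1/2$ throughout $\cS_r\setminus\{O_\pm\}$. Its coordinates lie in $\ZZ[t,t^{-1},v]$. By Lemma~\ref{lem:closed}, the Taylor coefficients of each $\Phi_j$ at this point belong to $\cO_r[v]$. Substituting $F=\sum_j\xi_j\Phi_j$ gives $\ell_i$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $t$ be nonzero and sufficiently small, on the sheet of $O_+$. A local solution with $\kappa=0$ and $\ell_1=\ell_2=\ell_3=0$ is zero.
\end{lemma}
\begin{proof}
We claim that if $F$ is holomorphic in $B_\rho$ with $\rho\le1/2$, then it extends holomorphically to $B_{\rho/|t|}$.

The function $N_\beta$ is holomorphic for $|w|<\rho/|t|$. The only possible zero of $H_\beta$ in this disc is the simple zero $-v/t$. If it lies there, then $B_\rho$ contains the points involved in $Q_3$, so $Q_3=\ell_3=0$. Hence $\beta=N_\beta/H_\beta$ extends holomorphically to $|w|<\rho/|t|$.

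Similarly, $N_\alpha$ is holomorphic for $|w|<\rho$. It vanishes at whichever of the simple zeros $t^2$ and $-v$ of $H_\alpha$ lie in this disc, and the third zero lies outside. Hence $\alpha$ extends holomorphically to $|w|<\rho$.

With these extensions, the right side of \eqref{eq:main} is meromorphic in $B_{\rho/|t|}$. Its poles can lie only on the lines $w_1=0$, $w_1=w_2$ and $w_1=t^2w_2$. Each line meets the bidisc in a disc through the origin. Near the origin the expression equals the holomorphic function $F$, so there are no poles. This proves the claim.

Starting from $\rho=|t|^\nu/2$, we find that $F$ is a solution on $B_{1/(2|t|)}$. Let $\|F\|$ be its maximum modulus on the bidisc $|w_1|\le1/8$, $|w_2|\le1/4$. The maximum is attained where both bounds are equalities. There $x-y$, $k(x,y)$ and $k(x,x)$ are bounded away from zero, uniformly for small $t$, and all arguments of $F$ in \eqref{eq:GammaJ} and \eqref{eq:main} lie in the same bidisc. So $\|F\|\le C|z|\,\|F\|$ with an absolute constant $C$, and $F=0$.
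\end{proof}

\begin{proposition}\label{prop:continuation}
For every $r\in(t_c,1)$, the series $E$ is the germ at $O_+$ of an element of $\FF_r$.
\end{proposition}
\begin{proof}
A permutation avoiding $4321$ is a union of three increasing sequences, so $e_n\le9^n$. Also $a+c+m\le|\pi|$. For small $t$, the combinatorial series $F$ therefore converges on $B_{1/2}$ and gives a local solution with $\kappa=1$. It has $Q_0=E$ by Proposition~\ref{prop:fe}, and $Q_1=Q_2=Q_3=0$ by \eqref{eq:diag}.

Its vector $\xi$ thus has $\xi_0=1$ and annihilates the forms of Lemma~\ref{lem:finite}, as well as $\ell_1,\ell_2,\ell_3$. This is a linear system for $\xi_1,\ldots,\xi_N$ with coefficients in $\FF_r$. By Lemma~\ref{lem:unique}, it has rank $N$ at some small $t$. So one of its $N\times N$ minors is a nonzero element of $\FF_r$. Cramer's rule puts each $\xi_j$ in $\FF_r$, and then $E=\ell_0(\xi)\in\FF_r$.
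\end{proof}

\subsection{Reduction modulo two}\label{sec:two}
The class $\cE$ is closed under inversion. Hence $E\equiv I\pmod 2$, where $I(z)$ counts the involutions in $\cE$. Barnabei, Castronuovo and Silimbani~\cite{BCS} enumerate these involutions through Motzkin paths and obtain a continued fraction. We derive the equation we need directly. Parity was used in a different way by Garrabrant and Pak~\cite{GP} to disprove P-recursiveness.

Draw each $2$-cycle of an involution as an arc.

\begin{lemma}\label{lem:involutions}
An involution lies in $\cE$ if and only if no arc covers another arc and no arc covers two fixed points.
\end{lemma}
\begin{proof}
The two excluded configurations produce $4321$ and $4231$ respectively.

Conversely, suppose that no arcs are nested. Then the entries above, on and below the diagonal form three increasing sequences. In any inversion, the earlier entry belongs to a strictly higher one of these sequences than the later entry. In an occurrence of $4231$ or $4321$, each middle entry forms an inversion with both outer entries. So the middle entries are fixed points, and the arc opened at the first entry covers both of them.
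\end{proof}

An involution without nested arcs is determined by its Motzkin path. A step $\mathsf U$ opens an arc, $\mathsf D$ closes the oldest open arc, and $\mathsf H$ is a fixed point. The second condition of Lemma~\ref{lem:involutions} says that an $\mathsf H$ at height $h$ must be followed by $h$ steps $\mathsf D$ before another $\mathsf H$ can occur.

Let $A(y)$ count the allowed initial segments in which no open arc covers a fixed point, with $z$ marking length and $y$ final height. From such a segment of height $h$, the next one is reached by appending $\mathsf U$, or $\mathsf D$ when $h>0$, or a word in $\mathsf H(\mathsf U^*\mathsf D)^h$. Therefore $I=A(0)$ and
\begin{equation}\label{eq:A}
A(y)=1+zyA(y)+z\,\frac{A(y)-I}y+zA\!\left(\frac z{1-zy}\right).
\end{equation}

\begin{proposition}\label{prop:parity}
The reduction of $E$ modulo $2$ is not in $\FF_2(t)$. Consequently $E\notin\QQ(t,\delta)$.
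\end{proposition}
\begin{proof}
In \eqref{eq:A} put
\[
z=\frac\tau{1+\tau^2},\qquad y=\frac{\tau(1-u)}{1-\tau^2u},\qquad A(y)=(1-\tau^2u)X(u).
\]
Here $X=\sum_nX_nu^n$ with $X_n\in\ZZ[[\tau]]$ and $X_0=1+O(\tau)$. The map $y\mapsto z/(1-zy)$ becomes $u\mapsto\tau^2u$, and the equation becomes
\[
(1-\tau^2)^2uX(u)+\tau(1-u)(1-\tau^4u)X(\tau^2u)=(1-\tau^2u)I-(1+\tau^2)(1-u).
\]
The coefficients of $u^0$ and $u^1$ express $X_0$ and $X_1$ as elements of $\ZZ[\tau,\tau^{-1}]+\ZZ[\tau,\tau^{-1}]I$. For $n\ge2$ we get
\begin{equation}\label{eq:X}
\tau^{2n+1}(X_n+X_{n-2})+\bigl((1-\tau^2)^2-\tau^{2n-1}(1+\tau^4)\bigr)X_{n-1}=0.
\end{equation}

Now work modulo $2$. Since $1+\tau^2\equiv(1+\tau)^2$, we may identify $\tau$ with $t$. Let $m_n=\min_{j\ge n}\ord_\tau X_j$. The coefficient of $X_{n-1}$ in \eqref{eq:X} is a unit, so $m_n\ge m_{n-1}+2n+3$ for $n\ge1$. Hence $\ord_\tau X_n\ge n^2$.

Suppose that $I$ is rational modulo $2$. Choose a nonzero $d\in\FF_2[\tau]$ such that $dX_0$ and $dX_1$ are polynomials. Solving \eqref{eq:X} for $X_n$ shows that every $dX_n$ is a Laurent polynomial of degree at most $2n+O(1)$. Its order is at least $n^2$, so $X_n=0$ for large $n$. Running \eqref{eq:X} backwards gives $X_0=0$, a contradiction.

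For the second assertion, write $g=1+3t+t^2$. Then $\Delta=g^2-8t(1+t)^2$, so
\[
\delta=g\Biggl(1-2\sum_{j\ge1}\frac1j\binom{2j-2}{j-1}\left(\frac{2t(1+t)^2}{g^2}\right)^j\Biggr).
\]
Modulo any power of $2$, the series $\delta$ is therefore congruent to an element of $\ZZ[t,1/g]$. Suppose that $2^sp_0E=p_1+p_2\delta$ with $p_i\in\ZZ[t]$ and $p_0\not\equiv0\pmod2$. For large $j$, the series $2^sp_0g^jE$ is then congruent to a polynomial modulo $2^{s+1}$. So $p_0g^jE$ is a polynomial modulo $2$, contrary to the first assertion.
\end{proof}

\subsection{The natural boundary and non-D-finiteness}
The next lemma adapts the P\'olya--Carlson theorem~\cite{Carlson} to $\cS$. The proof follows the pattern of the algebraicity criteria of Andr\'e~\cite[Chapter VIII]{Andre}; see also \cite{BCL} for criteria on curves. We use Siegel's lemma \cite[Lemma 2.9.1]{BG}: a system of $M$ homogeneous linear equations in $N>M$ unknowns, with integer coefficients bounded by $H\ge1$, has a nonzero integer solution bounded by $(NH)^{M/(N-M)}$.

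\begin{lemma}\label{lem:dichotomy}
Let $f$ be meromorphic on $\cS$ and belong to $\FF_r$ for every $r\in(t_c,1)$. Then either $f\in\QQ(t,\delta)$, or $\partial\cS$ is a natural boundary for $f$.
\end{lemma}
\begin{proof}
Suppose that $f$ extends across a boundary point. We may assume that this point is not a branch point. Then $f$ is meromorphic near the closure of a small disc $V$ centred there, of radius $2\eta$ in the coordinate $t$. Put $\Omega_r=\cS_r\cup V$, and let $\gamma$ be the arc of $\partial V$ on which $|t|\ge1+\eta$.

Fix $r_0<1$ with $r_0>\max(t_c,1-\eta)$, so that $\Omega_{r_0}$ is connected. The harmonic measure of $\gamma$ in $\Omega_{r_0}$ is at least some $\mu>0$ at both $O_+$ and $O_-$. By monotonicity, the same bound holds in $\Omega_r$ for $r\ge r_0$. Choose $r\in[r_0,1)$ such that
\[
\theta:=r^4(1+\eta)^{\mu/3}>1.
\]
Write $f=(A+B\delta)/C$, with $A,B,C\in\ZZ[[t]]$ convergent in a disc of radius greater than $r$. The implied constants below do not depend on $n$.

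Let $n$ be even and $m=3n/2$. We seek $p_1,\ldots,p_4\in\ZZ[t]$ of degree less than $n$ such that
\[
R:=(p_1+p_2\delta)C+(p_3+p_4\delta)(A+B\delta)=R_0(t)+R_1(t)\delta
\]
has $R_0,R_1=O(t^m)$. These are $3n$ equations in $4n$ unknowns, with integer coefficients of size $O(r^{-m})$. Siegel's lemma gives a nonzero solution of size $O(n^3r^{-3m})$. If $R=0$, then $(p_3,p_4)\ne(0,0)$ and $f\in\QQ(t,\delta)$.

Otherwise, let $M\ge m$ be the smaller of the orders of $R$ at $O_+$ and $O_-$, and let $s=\ord_tC$. Fix a polynomial $P(t)$ with $P(0)=1$ that cancels the poles of $f$ in $\overline{\Omega_r}\setminus\{O_\pm\}$. The function
\[
\psi=\frac{PR}{Ct^{M-s}}=P\,t^{s-M}\bigl(p_1+p_2\delta+(p_3+p_4\delta)f\bigr)
\]
is holomorphic on $\overline{\Omega_r}$. Both expansions of $R$ have integer coefficients. So at one of $O_\pm$ we have $|\psi|\ge1/|C_s|$, where $C_s$ is the first nonzero coefficient of $C$.

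On $\partial\Omega_r$ we have $|t|\ge r$, and $M-n\ge M/3$. Hence $\psi=O(n^4r^{-4M})$ there. On $\gamma$ this bound improves by the factor $(1+\eta)^{-M/3}$. The two-constants theorem gives $\psi(O_\pm)=O(n^4\theta^{-M})$, which is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Proposition~\ref{prop:continuation} continues $E$ meromorphically to $\cS$. By Proposition~\ref{prop:parity} and Lemma~\ref{lem:dichotomy}, the boundary of $\cS$ is natural.

A D-finite function continues along every path that avoids a finite set, so $E$ is not D-finite. Equivalently, $(e_n)$ is not P-recursive~\cite{Stanley}.

By Painlev\'e's theorem \cite[Chapter XIII]{Ince}, a solution of a first-order algebraic differential equation has at worst algebraic singularities outside a finite set. Such a solution would have a convergent Puiseux expansion at some point of $\partial\cS$. It would then extend across the neighbouring boundary points, which $E$ does not.
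\end{proof}

\section{The classes $\Av(4123,4231,4312)$ and $\Av(4123,4312)$}\label{sec:D}

\subsection{Known formulas and natural boundaries}
Write $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$, where $n$ may be infinite. Several arguments denote the product of the corresponding symbols. We use four known results.

\smallskip
(F1) By \cite[Theorem 3.5 and Remark 3.7]{ZJ}, in the form given in \cite[Proposition 2.3]{WZ},
\[
D^{(3)}=\frac{(1+t)(1-\phi)}{1-t\phi},\qquad \phi=t\Bigl(1-\frac{y_1}{y_0}\Bigr),\qquad
y_n=\sum_{j\ge0}\frac{t^{j^2}(-t^nc)^j}{(t;t)_j},
\]
where $c=t/((1+t)(1-t)^2)$.

\smallskip
(F2) By \cite[Theorem 4.3]{ZJ}, $D^{(2)}$ is a rational function, over $\QQ(t,v)$, of the values at $w=t$ and $w=-tv$ of
\[
P_t(w)=\prod_{i\ge0}\alpha_t(t^{2i}w),\qquad
Q_t(w)=\sum_{j\ge0}\beta_t(t^{2j}w)\prod_{i<j}\alpha_t(t^{2i}w).
\]
Here
\[
\alpha_t(w)=\frac{(1-tw)(1-t^2w)}{1+bw/t+tw^2},\qquad
\beta_t(w)=\frac{(1-t^2)^2w}{t(1-t^2w)(1+bw/t+tw^2)}.
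\]

\smallskip
(F3) By \cite[Proposition 2.5]{WZ}, the two branches of $D^{(2)}$ on $\cS$ differ by a nonzero element of $\CC(t,v)$ times
\begin{equation}\label{eq:product}
\frac{(t;t)_\infty^2\,(t^2;t^2)_\infty^2\,(tv^2,t^3/v^2;t^2)_\infty}
{(-v,-t/v;t^2)_\infty\,(-tv,-t^2/v;t^2)_\infty^3}.
\end{equation}

\smallskip
(F4) Define $q=O(t^2)$ by $q/(1+q)^2=t^2(1+t)$, and put
\[
p=\frac{t+q+tq}{1+t+tq},\qquad\lambda=(1+t)(1+q),\qquad S_i=\sum_{j\ge0}\frac{(pq^i)^j}{1-\lambda q^j}.
\]
Then $L$ is a rational function of $t$, $q$ and $S_0$. See \cite[Proposition 2.2]{WZ}, where the formula is credited to namgnal and Nistal, and also \cite[Theorem 4.4]{Waite}.

\begin{proposition}\label{prop:Dboundary}
The functions $D^{(2)}$ and $D^{(3)}$ have natural boundary $\partial\cS$.
\end{proposition}
\begin{proof}
Neither function is algebraic, by \cite[Theorems 1.1 and 1.2]{ZJ}. By Lemma~\ref{lem:dichotomy}, it is enough to show that both lie in every $\FF_r$.

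For $D^{(3)}$ this holds because $y_0,y_1\in\cO_r$. For $D^{(2)}$, split off finitely many factors and terms from $P_t$ and $Q_t$; these lie in $\QQ(t,v)$. The remaining arguments satisfy $|w|\le|t|^\nu$ on $\cS_r$, with $\nu$ as in \S\ref{sec:E}. In that range $\alpha_t$ and $\beta_t$ have convergent Taylor expansions in $w$ with coefficients in $\ZZ[t,t^{-1}]$. The tails converge locally uniformly, so they belong to $\cO_r[v]$ by Lemma~\ref{lem:closed}.
\end{proof}

\subsection{Boundary values}
Differential independence will follow from the behaviour of the two functions near $t=i$. According to \cite{WZ}, Nistal's proof for $L$ also works on a boundary arc, through the growth of derivatives at roots of unity. Our argument uses a generic point of the arc.

For small $\eta>0$, let $U=\{|t|<1,\ |t-i|<\eta\}$, and let $\gamma$ now be the open arc of $\partial U$ on the unit circle. Let $\cR^{\mathrm{an}}$ be the ring of functions holomorphic near $\overline U$. Let $\cR^\infty$ be the ring of functions holomorphic in $U$ all of whose derivatives extend continuously to $\overline U$.

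We use the Lusin--Privalov theorem \cite[Chapter III]{Koosis}. In $U$ it says that a holomorphic function with nontangential limit zero on a subset of $\gamma$ of positive length vanishes identically.

\begin{lemma}\label{lem:boundary}
Let $f$ be holomorphic in $U$. Suppose that $f$ and all its derivatives have finite nontangential limits at almost every point of $\gamma$.
\begin{enumerate}
\item If $f$ is differentially algebraic over $\cR^\infty$, then $f$ is bounded on the intersection of $U$ with a neighbourhood of some point of $\gamma$.
\item If $f$ is differentially algebraic over $\cR^{\mathrm{an}}$, then $f$ extends holomorphically across some point of $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a relation $P(t,f,\ldots,f^{(n)})=0$ of least order $n$, and then of least degree in its last variable $Y_n$. The function $\partial_{Y_n}P(t,f,\ldots,f^{(n)})$ is not identically zero. By Lusin--Privalov, its nontangential limit is nonzero at some $\zeta\in\gamma$ where $f,\ldots,f^{(n)}$ have limits $f_0,\ldots,f_n$.

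Thus $f_n$ is a simple root of $P(\zeta,f_0,\ldots,f_{n-1},\cdot)$. By Rouch\'e's theorem, the equation $P=0$ has a unique root $Y_n=\Psi(t,Y_0,\ldots,Y_{n-1})$ near $f_n$, for $t\in U$ near $\zeta$ and $(Y_0,\ldots,Y_{n-1})$ in a polydisc about $(f_0,\ldots,f_{n-1})$. The function $\Psi$ is bounded and holomorphic. Near any point $t_0$ of the radius to $\zeta$ that is close enough to $\zeta$, we have
\begin{equation}\label{eq:ode}
f^{(n)}=\Psi(t,f,\ldots,f^{(n-1)}).
\end{equation}
If $n=0$, both assertions follow at once.

Otherwise, move from $t_0$ along a segment in the convex set $U\cap\{|t-\zeta|<\varepsilon\}$. As long as the vector $(f,\ldots,f^{(n-1)})$ stays in the polydisc, \eqref{eq:ode} persists and the vector has bounded velocity. For small $\varepsilon$ it therefore cannot leave the polydisc. This proves (1).

In case (2), $\Psi$ is holomorphic for $t$ in a full neighbourhood of $\zeta$. Cauchy's existence theorem continues $f$ to a disc about $t_0$ whose radius does not shrink as $t_0\to\zeta$. This disc eventually contains $\zeta$.
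\end{proof}

\begin{lemma}\label{lem:smooth}
For small $\eta$ there is $\chi\in\cR^\infty$ such that $D^{(3)}$ is an invertible M\"obius function of $\chi$ with coefficients in $\cR^{\mathrm{an}}$.
\end{lemma}
\begin{proof}
Comparing terms in (F1) gives $y_n=y_{n+1}-t^{n+1}c\,y_{n+2}$. Also $y_n\to1$ for fixed $t\in U$. Put $w_j=t^{4j+1}c$ and
\[
m(w)=\begin{pmatrix}1&-w\\1&0\end{pmatrix},\qquad M(t,w)=m(w)\,m(tw)\,m(t^2w)\,m(t^3w).
\]
Then $(y_{4j},y_{4j+1})^{\mathsf T}=M(t,w_j)(y_{4j+4},y_{4j+5})^{\mathsf T}$.

The matrix $M(i,w)$ has trace $1$ and determinant $-w^4$. Its eigenvalues
\[
\lambda_\pm=\tfrac12\bigl(1\pm\sqrt{1+4w^4}\bigr)
\]
are distinct for $|w|<1/\sqrt2$, and $|\lambda_-/\lambda_+|<1/10$ for $|w|\le1/2$. Choose a holomorphic invertible matrix $Z(w)$ on $|w|<1/\sqrt2$ whose columns are eigenvectors for $\lambda_+$ and $\lambda_-$. Uniformly for $|w|\le1/2$,
\[
N(t,w):=Z(w)^{-1}M(t,w)Z(t^4w)=\operatorname{diag}(\lambda_+,\lambda_-)+O(|t-i|).
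\]
Call the second coordinate of a vector divided by the first its slope. For $|t-i|\le2\eta$ with $\eta$ small, $N(t,w)$ acts on slopes by a map $\varphi_{t,w}$ that sends the closed unit disc into itself, with Lipschitz constant at most $1/2$. Since $|c(i)|=2^{-3/2}$, we may also assume that $|c|\le2/5$ for these $t$.

The vectors $V_j=Z(w_j)^{-1}(y_{4j},y_{4j+1})^{\mathsf T}$ satisfy $V_j=N(t,w_j)V_{j+1}$. Their slopes tend to zero, because $(1,1)^{\mathsf T}$ is the $\lambda_+$-eigenvector at $w=0$. Hence the slope $\chi$ of $V_0$ is the limit of
\[
\chi_n(t)=\varphi_{t,w_0}\circ\cdots\circ\varphi_{t,w_{n-1}}(0).
\]
For a small fixed $\varepsilon>0$, we have $|w_0|,\ldots,|w_n|\le1/2$ whenever $t$ is within $\varepsilon/n$ of $\overline U$. On that set $\chi_{n+1}-\chi_n$ is holomorphic and bounded by $2^{-n}$. By Cauchy's estimate, its $k$th derivative is $O(n^k2^{-n})$ on $\overline U$. Summing over $n$ shows that $\chi\in\cR^\infty$. The matrix $Z(w_0)$ and (F1) give the M\"obius relation.
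\end{proof}

At $t=i$, the two values of $v$ are $-(1+i)(3\pm\sqrt7)/2$. We take the smaller one, and shrink $\eta$ so that $v$ is holomorphic with $0<|v|\le1/2$ near $\overline U$. Define
\[
\Lambda(t)=\log\frac{(-v;t^2)_\infty}{(-tv;t^2)_\infty}=-\sum_{k\ge1}\frac{(-v)^k}{k(1+t^k)}.
\]
Series of this kind go back to Borel, and their smoothness at Diophantine points is a familiar phenomenon; see \cite{MS}.

\begin{lemma}\label{lem:Lambda}
The function $\Lambda$ is not differentially algebraic over $\cR^\infty$.
\end{lemma}
\begin{proof}
By the Borel--Cantelli lemma, for almost every $\zeta\in\gamma$ there is $C>0$ such that $|\zeta-\omega|\ge k^{-3}/C$ whenever $\omega^k=-1$. In a nontangential angle at $\zeta$, the same bound holds for $|t-\omega|$, with a larger $C$. Since
\[
\frac1{1+t^k}=-\frac1k\sum_{\omega^k=-1}\frac\omega{t-\omega},
\]
the $j$th derivative of the $k$th term of $\Lambda$ is $O(k^{3j+3}2^{-k})$ in this angle. So all derivatives of $\Lambda$ have nontangential limits at $\zeta$.

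Now let $\omega\in\gamma$ be a root of unity of even order $2m$. For $0<s<1$ we have $(1-s)/|1+(s\omega)^k|\le1$. Dominated convergence gives
\[
\lim_{s\uparrow1}(1-s)\Lambda(s\omega)=-\sum_{k=m,3m,5m,\ldots}\frac{(-v(\omega))^k}{k^2}.
\]
The sum is nonzero, because its first term is larger in modulus than all the others together. Such roots $\omega$ are dense in $\gamma$, so $\Lambda$ is unbounded near every point of $\gamma$. Apply Lemma~\ref{lem:boundary}(1).
\end{proof}

\subsection{Differential independence}
The functions that are differentially algebraic over a given differential field themselves form a field. We use this freely below.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The natural boundaries were established in Proposition~\ref{prop:Dboundary}. Take $\eta<1/3$. Every element of $\cM$ is then a quotient of elements of $\cR^{\mathrm{an}}$.

Suppose first that $D^{(3)}$ is differentially algebraic over $\cM$. Then the function $\chi$ of Lemma~\ref{lem:smooth} is differentially algebraic over $\cR^{\mathrm{an}}$. By Lemma~\ref{lem:boundary}(2), it extends across a point of $\gamma$. So does $D^{(3)}$, meromorphically, contrary to Proposition~\ref{prop:Dboundary}.

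Suppose next that $D^{(2)}$ is differentially algebraic over the differential field generated by $\cM$ and $D^{(3)}$. The coefficients of the relation are single-valued in the part of the disc where $|\Re t|<1/3$, and this region contains $t_c$. The relation therefore holds for both branches of $D^{(2)}$ over $U$. By Lemma~\ref{lem:smooth}, its coefficients are quotients of elements of $\cR^\infty$. By (F3), the product \eqref{eq:product} is then differentially algebraic over $\cR^\infty$.

Put $\vartheta(x)=(x,t^2/x;t^2)_\infty$. Up to the factor $1-t/v^2$, the product \eqref{eq:product} equals
\[
\frac{(t;t)_\infty^2\,(t^2;t^2)_\infty^2\,\vartheta(tv^2)}{\vartheta(-v)^3\,\vartheta(-tv)}\;e^{2\Lambda}.
\]
The fraction is nonzero, and it is differentially algebraic over $\CC(t)$ for classical reasons, which we recall. Let $\Theta=(x,q/x,q;q)_\infty$, and let $E_2,E_4,E_6$ be the Eisenstein series in $q$. Consider the ring generated by
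\[
x^{\pm1},\quad q^{\pm1},\quad (q;q)_\infty^{\pm1},\quad\Theta^{\pm1},\quad (x\partial_x)^j\log\Theta\ \ (1\le j\le3),\quad E_2,\ E_4,\ E_6.
\]
It is stable under $\partial_x$ and $\partial_q$, by the heat equation, the differential equation of the Weierstrass function, and Ramanujan's equations. Its restriction to an algebraic curve on which $\Theta$ does not vanish identically therefore has finite transcendence degree and is stable under differentiation. This covers every factor of the fraction.

It follows that $e^{2\Lambda}$, and hence $\Lambda$, is differentially algebraic over $\cR^\infty$. This contradicts Lemma~\ref{lem:Lambda}. The two steps together show that $D^{(2)}$ and $D^{(3)}$ are differentially independent over $\cM$.

Finally, we show that $L\in\cM$. Let $t=x+iy$ with $|x|<1/3$, and suppose that $t^2(1+t)$ is real. If $y=0$, its value is less than $4/27$. Otherwise $y^2=2x+3x^2$, so $x>0$ and the value is $-2x(1+2x)^2<0$. Thus $t^2(1+t)$ avoids $[1/4,\infty)$, and the function $q$ of (F4) is holomorphic in the strip with $|q|<1$. The function $p$ is holomorphic too, since $|t|<|1+t|$ there.

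On a compact subset of the strip, $S_i$ is meromorphic for large $i$. The identity $S_i-\lambda S_{i+1}=1/(1-pq^i)$ then continues $S_0$ meromorphically to the whole strip. Hence $L\in\cM$.

By \cite[Theorem 1]{WZ}, $L$ is differentially transcendental over $\CC(z)$. Since $D^{(2)}$ and $D^{(3)}$ are differentially independent over a differential field that contains $L$, the three series are differentially independent over $\CC(z)$.
\end{proof}

\end{document}
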